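\documentclass{amsart}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\VR}{\mathrm{V_R}}
\newcommand{\VRe}{\mathrm{V}_{\mathrm{R},\varepsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hd}{\mathbb{H}}
\newcommand{\Chat}{\widehat{\C}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\Sfin}{\mathcal{S}_{\mathrm{fin}}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Nc}{\mathscr{N}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\vp}{\varphi}
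\newcommand{\eps}{\varepsilon}

\title[Renormalized volume of multicurves and graphs]{Renormalized volume of Weil--Petersson multicurves and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Epstein surface of the hyperbolic metric on the complement of an arbitrary closed subset of the Riemann sphere. We prove that it encloses a finite volume exactly when the set is a finite union of disjoint Weil--Petersson curves. On this class, the enclosed region depends continuously on the curves, and its renormalized volume is one quarter of a Liouville action. This extends Martino's theorem for a single curve and answers a question of Luo on multiply connected domains. We then extend the identity to graphs with Weil--Petersson edges. As an application, we obtain the constant term in the expansion of the Loewner energy of the equipotentials of a curve with corners.
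\end{abstract}

\section{Introduction}

Conformal invariants can often be found by measuring a volume in hyperbolic space and discarding its divergent part. Graham--Witten \cite{GW} did this for minimal submanifolds. For convex cocompact hyperbolic $3$-manifolds, Krasnov \cite{K} and Takhtajan--Teo \cite{TT03} identified the finite part with a Liouville action of the conformal boundary. Krasnov--Schlenker \cite{KS} showed how to compute it from a family of surfaces due to Epstein \cite{E}.

Epstein's construction applies to any closed set $K\subset\Chat$ with at least three points. Let $\rho\,|\dd z|$ be the complete metric of curvature $-1$ on $\Omega=\Chat\setminus K$. At each $z\in\Omega$, place the horoball of $\Hd^3=\{(Z,\xi):Z\in\C,\ \xi>0\}$ that touches the boundary at $z$ and has Euclidean radius $1/\rho(z)$. The envelope $\Sigma$ of these horoballs is the Epstein surface of $K$. It may be singular and may cross itself, so we record the region that it encloses by its winding number $w_K\colon\Hd^3\setminus\Sigma\to\mathbb Z$, normalized to vanish near $\Omega$ (see Section \ref{sec:epstein}). When $w_K$ is integrable, we set
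\begin{equation}\label{eq:VR}
V(K)=\int_{\Hd^3}w_K\,\dd\vol,\qquad \VR(K)=V(K)-\frac12\int_\Sigma H\,\dd a,
\end{equation}
where $H$ is the mean curvature and $\dd a$ the signed area form.

Suppose that $K=\Gamma\subset\C$ is a Jordan curve, with uniformizing maps $f$ on $\D$ and $g$ on $\D^*=\Chat\setminus\overline\D$, and $g(\infty)=\infty$. The universal Liouville action of Takhtajan--Teo \cite{TT06} is
\begin{equation}\label{eq:TT}
\Sr(\Gamma)=\int_\D\Big|\frac{f''}{f'}\Big|^2\dd^2z+\int_{\D^*}\Big|\frac{g''}{g'}\Big|^2\dd^2z+4\pi\log\Big|\frac{f'(0)}{g'(\infty)}\Big|.
\end{equation}
It equals $\pi$ times the Loewner energy \cite{W}, and the curves for which it is finite are the Weil--Petersson (WP) curves \cite{TT06,Bi}. Bridgeman--Bromberg--Vargas Pallete--Wang \cite{BBVPW} proved that $4\VR=\Sr$ for curves of class $C^{5,\beta}$. Martino \cite{M} then showed that $\VR$ is continuous in the WP topology, which gives the identity for every WP curve. Luo \cite{L} obtained the analogous identity for multiply connected domains with $C^{5,\beta}$ boundary, and left the case of WP boundary as an open question. A related volume for domains with circular boundary was studied by Brock--Vargas Pallete \cite{BV}.

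Our main result finds all the closed sets for which \eqref{eq:VR} makes sense, and proves continuity and the identity for all of them. A \emph{WP multicurve} is a finite union of pairwise disjoint WP curves. If $K\subset\C$ is compact, then $\rho(z)\sim\lambda|z|^{-2}$ at infinity for some $\lambda>0$, and we define the truncated Liouville action by
\begin{equation}\label{eq:Seps}
\Sr_\eps(K)=\lim_{R\to\infty}\left(\int_{\{|z|<R,\ \rho<1/\eps\}}\big(\rho^2-|\nabla\log\rho|^2\big)\,\dd^2z+8\pi\log\frac{2R}{\lambda}\right).
\end{equation}

\begin{theorem}\label{th:main}
Let $K\subset\Chat$ be a closed set with at least three points.
\begin{enumerate}
\item The function $w_K$ belongs to $L^1(\Hd^3)$ if and only if $K$ is a WP multicurve.
\item If WP multicurves $K_n$ converge to $K$ in the WP topology, then $w_{K_n}\to w_K$ in $L^1(\Hd^3)$ and $\VR(K_n)\to\VR(K)$.
\item If $K\subset\C$ is a WP multicurve, then $\VR(K)$ is finite and $4\VR(K)=\lim_{\eps\to0}\Sr_\eps(K)$.
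\end{enumerate}
\end{theorem}

Let $K\subset\C$ be a WP multicurve. Koebe's theorem, applied to each complementary component, provides a finite union $K_c\subset\C$ of disjoint circles and a conformal bijection $f\colon\Chat\setminus K_c\to\Chat\setminus K$ with $f(\infty)=\infty$. For a circle $c\subset K_c$, let $m_c^{\rm in}$ and $m_c^{\rm out}$ be the averages over $c$ of the inner and outer boundary values of $\log|f'|$.

\begin{corollary}\label{cor:Luo}
For every WP multicurve $K\subset\C$, we have
\[
4\VR(K)-4\VR(K_c)=\int_{\C\setminus K_c}\Big|\frac{f''}{f'}\Big|^2\dd^2z+4\pi\sum_{c}\big(m_c^{\rm in}-m_c^{\rm out}\big).
\]
\end{corollary}

Let us place these statements relative to earlier work.
\begin{enumerate}
\item For one curve, $\VR(K_c)=0$ and we recover \cite[Theorem 1.1 and Corollary 1.2]{M}. Convergence of the volumes is strengthened to convergence of the regions.
\item When $K$ bounds a domain containing $\infty$, the right-hand side in Corollary \ref{cor:Luo} is $\pi$ times Luo's generalized Loewner energy. This answers the question in \cite{L}.
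\item The proof does not use the identity for smooth curves. It also gives an absolutely convergent formula for the action in terms of the hyperbolic metric alone, see \eqref{eq:abs}.
\end{enumerate}

By Theorem \ref{th:main}, any other set requires a further renormalization. Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and put
\[
\VRe(K)=\int_{\Hd^3}\eta(\xi/\eps)\,w_K\,\dd\vol-\frac12\int_\Sigma\eta(\xi/\eps)\,H\,\dd a.
\]
A \emph{WP graph} is a finite union of arcs in $\C$, called edges, that meet only at their endpoints, called vertices. Each edge is required to be a subarc of a WP curve and to have a tangent ray at both endpoints, and the tangent rays at a vertex must be distinct. These rays cut out sectors, whose openings we denote by $\pi\alpha\in(0,2\pi]$.

\begin{theorem}\label{th:graph}
There is a function $\kappa\colon(0,2]\to\R$, depending only on $\eta$, with $\kappa(1)=0$, such that every WP graph satisfies, as $\eps\to0$,
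\[
4\VRe(K)=\Sr_\eps(K)+\sum_{\rm sectors}\kappa(\alpha)+o(1),\qquad
\frac{\Sr_\eps(K)}{\log(1/\eps)}\to\Theta:=\pi\sum_{\rm sectors}\Big(\frac1\alpha-\alpha\Big).
\]
If the edges are of class $C^2$ up to their endpoints, then $\Sr_\eps(K)-\Theta\log(1/\eps)$ has a finite limit $\Sfin(K)$.
\end{theorem}

For two segments that meet at an angle $\pi\alpha$ with $\frac1\alpha+\frac1{2-\alpha}=5$, we get $\Theta=0$. Thus integrability in Theorem \ref{th:main}(1) cannot be weakened to convergence of $\VRe$.

Johansson--Viklund \cite{JV} found the leading term of the Loewner energy of the equipotentials of a curve with corners, and Martino \cite[Section 1]{M} asked about the next terms. The constant term turns out to be $\Sfin$, up to a function of the angles.

\begin{theorem}\label{th:equipot}
There is a function $\tilde\kappa\colon(0,2)\to\R$ with the following property. Let $\Gamma\subset\C$ be a piecewise analytic Jordan curve with corners $v$ of interior angles $\pi\alpha_v\in(0,2\pi)$. Let $f$ map $\D$ conformally onto its interior, with $f(\zeta_v)=v$, and let $\Gamma_a=f(a\,\partial\D)$. Then, as $a\to1^-$,
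\[
\Sr(\Gamma_a)=\sum_v\frac{2\pi(1-\alpha_v)^2}{\alpha_v(2-\alpha_v)}\,\log\frac1{|f(a\zeta_v)-v|}+\Sfin(\Gamma)+\sum_v\tilde\kappa(\alpha_v)+o(1).
\]
\end{theorem}

By Lemma \ref{lm:transform}, $\Sfin(\Gamma)$ is the finite part of \eqref{eq:TT}. We obtain $\kappa$ and $\tilde\kappa$ as integrals over model domains and do not evaluate them in closed form. Zero angles are not treated.

\textbf{Sketch of the proof of Theorem \ref{th:main}.} As in \cite{M}, we write the truncated volume as a flux through $\Sigma$, and the difficulty is a term of first order in the deviation from a line. We work with $q=|\nabla\log\rho|^2/\rho^2$, which equals $1$ on a half-plane. The first-order term is a multiple of $1-q$, and Lemma \ref{lm:monotone} converts it exactly into terms of order $(1-q)^2$. Continuity then follows from uniform integrability. Conversely, if the volume is finite, then every blow-up of $K$ has vanishing winding number and must be a line. Hence $K$ is a union of Jordan curves, and the gap between the two sheets of $\Sigma$ controls their Schwarzian derivatives.

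\textbf{Sketch of the proof of Theorems \ref{th:graph} and \ref{th:equipot}.} The formulas above are local and hold at each scale. At a vertex, their error terms concentrate at the scale of the cutoff, where the metric converges to that of a wedge.

\textbf{Organization.} Section \ref{sec:prelim} collects the preliminaries. Section \ref{sec:flux} contains the integrations by parts, and Section \ref{sec:cutoff} the resulting expansion. Theorem \ref{th:main} and Corollary \ref{cor:Luo} are proved in Sections \ref{sec:continuity} and \ref{sec:converse}. Section \ref{sec:corners} treats graphs and equipotentials.

\section{Weil--Petersson multicurves and Epstein surfaces}\label{sec:prelim}

\subsection{Hyperbolic metrics}
We write $d(z)=\dist(z,K)$, $\dd A=\rho^2\dd^2z$, and $\rho_U$ for the hyperbolic metric of an open set $U$. Put
\[
\vp=\log\rho,\quad \psi=\frac{2\vp_z}{\rho},\quad q=|\psi|^2,\quad T=2(\vp_{zz}-\vp_z^2),\quad \tau=\frac{|T|}{\rho^2},\quad Q=(1-q)^2+\tau^2.
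\]
The function $T$ is the Schwarzian derivative of a local inverse of the universal covering map. Thus $\tau$ is M\"obius invariant, and $\tau\equiv0$ on a component exactly when this component is a round disk. Likewise, $Q\equiv0$ characterizes half-planes. The equation $\Delta\vp=\rho^2$ gives (compare \cite{AW})
\begin{equation}\label{eq:dpsi}
\psi_z=T/\rho,\qquad \psi_{\bar z}=\tfrac12\rho\,(1-q).
\end{equation}
We use the following standard facts.
\begin{enumerate}[label=(H\arabic*)]
\item If $U\subset\Omega$ contains the hyperbolic ball of radius $L$ about $z$, then $\rho(z)\le\rho_U(z)\le\coth(L/2)\,\rho(z)$. This is the Schwarz lemma.
\item If $K_n\to K$ in the Hausdorff distance on $\Chat$ and $K$ has at least three points, then $\rho_n\to\rho$ smoothly on compact subsets of $\Omega$ \cite{H}. Comparison with thrice-punctured spheres shows that the spherical density of $\rho_n$ at $z_n$ tends to $\infty$ whenever $z_n$ tends to $K$.
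\item If $\vp_1,\vp_2$ solve $\Delta\vp=e^{2\vp}$ on $B(z,s)$ and $|\vp_i+\log s|\le M$, then interior elliptic estimates give, at $z$,
\[
q_i+\tau_i\le C_M,\qquad |\psi_1-\psi_2|+|T_1/\rho_1^2-T_2/\rho_2^2|\le C_M\sup|\vp_1-\vp_2|.
\]
\item If $K\subset\C$ is compact and the diameters of its components are bounded below, then Koebe's one-quarter theorem gives $c/d\le\rho\le2/d$ on bounded sets. By (H3), $q$ and $\tau$ are bounded there.
\item Suppose that $\rho\ge\beta/\dist(\cdot,K)$ on $B=B(z,s)$ and that $d=d(z)\le s/4$. Then $1\le\rho_{B\setminus K}/\rho\le1+C_\beta(d/s)^\beta$ on $B(z,d/2)$. Indeed, a path from $B(z,d/2)$ to $\partial B$ has length at least $\beta\log(2s/3d)$, so (H1) applies.
\end{enumerate}

\subsection{Weil--Petersson topology}
Let $\Nc(f)=f''/f'$ and let $\Sc(f)$ be the Schwarzian derivative. WP curves are chord-arc \cite{Bi}. A quasicircle is WP if and only if $\int\tau^2\dd A<\infty$ on one of its sides \cite[Chapter 2, Theorem 1.12]{TT06}.

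WP curves in $\C$ converge in the WP topology if suitable uniformizing maps $f_n,g_n$, with $g_n(\infty)=\infty$, converge locally uniformly and $\Nc(f_n),\Nc(g_n)$ converge in $L^2$. Multicurves converge if their components do. We recall the consequences from \cite{TT06}, see also \cite[Section 2]{M}. The curves are quasicircles with a common constant and converge in the Hausdorff distance. The functions $(1-|\zeta|^2)\Sc(f_n)$ converge in $L^2$. The quantities $(1-|\zeta|^2)|\Nc(f_n)|$ and $(1-|\zeta|^2)^2|\Sc(f_n)|$ tend to $0$ as $|\zeta|\to1$, uniformly in $n$. The same holds for $g_n$.

\begin{lemma}\label{lm:UI}
Let $K_n\subset\C$ be WP multicurves converging in the WP topology. As $t\to\infty$, the supremum of $Q$ on $\{\vp>t\}$ and the integral $\int_{\{\vp>t\}}Q\,\dd A$ tend to $0$, uniformly in $n$. If $x_k\in K_{n_k}$ and $s_k\to0$, then every Hausdorff limit of $(K_{n_k}-x_k)/s_k$ is a line.
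\end{lemma}

\begin{proof}
Let $D=f(\D)$ be the bounded side of a component of $K_n$. The unbounded side is treated in the same way. At $z=f(\zeta)$, the metric $\rho_D$ has
\[
q_D=\big|\bar\zeta-\tfrac12(1-|\zeta|^2)\Nc(f)\big|^2,\qquad \tau_D=\tfrac14(1-|\zeta|^2)^2|\Sc(f)|.
\]
The other components stay at a definite distance, so $\Omega\cap D$ contains the $\rho_D$-ball of radius $-\log(1-|\zeta|)-C$ about $z$. For $|\zeta|$ close to $1$, (H1) and (H3) therefore give $\dd A\le C(1-|\zeta|^2)^{-2}\dd^2\zeta$ and
\[
Q\le C(1-|\zeta|^2)^2\big(1+|\Nc(f)|^2+(1-|\zeta|^2)^2|\Sc(f)|^2\big).
\]
This proves the first assertion. A limit as in the second assertion is a quasicircle through $\infty$. By (H2), it has $Q\equiv0$, so it is a line.
\end{proof}

\subsection{Epstein surfaces}\label{sec:epstein}
The visual metric from $p=(Z,\xi)$ has density $\nu_p(z)=2\xi/(|Z-z|^2+\xi^2)$, and the horoball at $z$ is $\{p:\nu_p(z)>\rho(z)\}$. For $t\in\R$, let $E_t(z)$ be the unique point $p$ such that $z$ is a critical point of $\log(\nu_p/\rho)$ with value $t$. Then $t\mapsto E_t(z)$ is a unit speed geodesic tending to $z$. It is normal to the Epstein map $E=E_0$, which is given by
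\[
\xi=\frac{2}{\rho\,(1+q)},\qquad Z=X+iY=z+\xi\,\bar\psi .
\]
We have $\Sigma=E(\Omega)$. The following local formulas are in \cite[Section 3]{BBVPW} and \cite[Lemma 3.1]{M}. The singular values of $\dd E$ are $|1\pm\tau|\rho$. Where $\tau\ne1$, the principal curvatures are $\tau/(1-\tau)$ and $-\tau/(1+\tau)$. Finally,
\begin{equation}\label{eq:forms}
\dd a=(1-\tau^2)\,\dd A,\qquad H\,\dd a=\tau^2\dd A,\qquad E^*\big(\xi^{-2}\dd X\wedge\dd Y\big)=\frac{1-q}{1+q}\,\dd a .
\end{equation}

The ratio $\nu_p/\rho$ extends continuously by $0$ to $K$. Hence $E$ is proper, and for $p\notin\Sigma$ the set $U_p=\{\nu_p>\rho\}$ is smoothly bounded and relatively compact in $\Omega$. We define
\[
w_K(p)=1-\chi(U_p),
\]
where $\chi$ is the Euler characteristic. This function is locally constant. In the situation of (H2), $w_{K_n}(p)=w_K(p)$ for large $n$ if $p\notin\Sigma$.

\begin{lemma}\label{lm:winding}
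The function $w_K$ is locally integrable and vanishes near every point of $\Omega\subset\partial\Hd^3$. For every compactly supported smooth $2$-form $\omega$ on $\Hd^3$,
\begin{equation}\label{eq:stokes}
\int_{\Hd^3}w_K\,\dd\omega=-\int_\Omega E^*\omega .
\end{equation}
\end{lemma}

Thus $w_K$ is the winding number of $\Sigma$, and our volumes are those of \cite{BBVPW,M,L}.

\begin{proof}
The map $(z,t)\mapsto E_t(z)$ is proper on $\Omega\times[0,\infty)$. The preimages of $p\notin\Sigma$ correspond to the critical points of $\log(\nu_p/\rho)$ in $U_p$. For fixed $z$, the $1$-jet of $\log\nu_p$ at $z$ is a global coordinate for $p$. Differentiating the defining equations, we see that the Jacobian of our map is the Hessian determinant of $\log(\nu_p/\rho)$ times a nonvanishing factor. This factor is negative, as one checks for large $t$, where $E_t(z)\approx(z,2e^{-t}/\rho)$. By Morse theory, the degree at almost every $p$ is $-\chi(U_p)$. The area formula gives local integrability, and Stokes' theorem gives \eqref{eq:stokes}.

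Now let $Z$ be close to $z_0\in\Omega\cap\C$. Fix a small $\delta$ and let $\xi$ be much smaller. Then $B(Z,c\sqrt\xi)\subset U_p\subset B(Z,\delta)$, and $\nu_p/\rho$ is radially decreasing between these two disks. So $U_p$ is a disk and $w_K(p)=0$. The case $z_0=\infty$ follows by M\"obius invariance.
\end{proof}

\subsection{The two sides of a curve}
The next lemma is Lavrentiev's inequality for disjoint domains, with a remainder.

\begin{lemma}\label{lm:lavrentiev}
Let $D,D'$ be the sides of a Jordan curve, and let $z\in D$, $z'\in D'$. The horoballs at $z$ and $z'$ defined by $\rho_D$ and $\rho_{D'}$ are disjoint, and their distance is at least $\tau_D(z)^2/7$.
\end{lemma}

\begin{proof}
We may assume that $z=\infty$, $z'=0$, and $D=g(\D^*)$ with $g(\zeta)=\zeta+a_0+a_1\zeta^{-1}+\cdots$. Let $f$ map $\D$ conformally onto $D'$ with $f(0)=0$. The horoballs are $\{\xi>1\}$ and a ball of diameter $|f'(0)|$, so their signed distance is $-\log|f'(0)|$. The images of $\{s<|\zeta|<1\}$ under $f$ and of $\{1<|\zeta|<1/s\}$ under $g$ are disjoint. Comparing areas in the metric $|\dd z/z|$ and letting $s\to0$, we get
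\[
-2\pi\log|f'(0)|\ge\int_{\D^*}\Big|\frac{g'}g-\frac1\zeta\Big|^2\dd^2\zeta\ge\pi\big(|a_0|^2+2|a_1-a_0^2/2|^2\big)\ge\frac{2\pi}3|a_1|^2 .
\]
The last step uses $|a_0|\le2$. It remains to note that $\tau_D(\infty)=\frac32|a_1|$.
\end{proof}

\begin{lemma}\label{lm:flat}
Let $K_n$ be closed sets containing quasicircles $\Gamma_n$ with a common constant. Suppose that $K_n$ and $\Gamma_n$ converge to a line and that $p_n\to p\in\Hd^3$. For large $n$, the function $\nu_{p_n}/\rho_n$ has at most one critical point with value at least $1/3$ on each side of $\Gamma_n$, and such a point is a nondegenerate maximum.
\end{lemma}

\begin{proof}
The limit function has exactly one critical point in each half-plane, a nondegenerate maximum. By (H2), the critical points in question converge to these two, and at most one lies near each. Both sides of $\Gamma_n$ contain disks of a definite size near any bounded part of $\Gamma_n$. Hence the two half-planes are limits of different sides.
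\end{proof}

\section{Flux through the Epstein surface}\label{sec:flux}

In Sections \ref{sec:flux} and \ref{sec:cutoff}, the set $K\subset\C$ is \emph{tame}. This means that it is a finite graph with rectifiable edges and no isolated points, and that $q$ is bounded below by a positive constant on $\{\vp\ge t_0\}$ for some $t_0$. WP multicurves are tame by Lemma \ref{lm:UI}.

By (H4), the surface $\Sigma$ is contained in a set of the form
\begin{equation}\label{eq:support}
\{\xi\le C,\ \dist(Z,K)\le C\xi\}.
\end{equation}
Any point outside this set is joined to $\Omega$ by a vertical ray that avoids it. So $w_K$ is also supported in \eqref{eq:support}.

\subsection{Integration by parts}
Following \cite{M}, put $W(x)=x^2\int_x^\infty\eta(s)s^{-3}\dd s$. This smooth function equals $\frac12$ for $x\ge2$ and is a multiple of $x^2$ for $x\le1$.

\begin{lemma}\label{lm:flux}
For every $\eps>0$, we have
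\[
4\VRe(K)=\int_\Omega\Big(4W(\xi/\eps)\,\frac{1-q}{1+q}\,(1-\tau^2)-2\eta(\xi/\eps)\,\tau^2\Big)\dd A .
\]
\end{lemma}

\begin{proof}
Let $P(\xi)=\int_0^\xi\eta(s/\eps)s^{-3}\dd s=P(\infty)-\xi^{-2}W(\xi/\eps)$. By \eqref{eq:support}, we can apply \eqref{eq:stokes} to $P(\xi)\,\dd X\wedge\dd Y$, whose differential is $\eta(\xi/\eps)\,\dd\vol$. In view of \eqref{eq:forms}, it suffices to show that $\int_\Omega E^*(\dd X\wedge\dd Y)=0$.

Write $z=x+iy$ and $\omega=(X-x)\,\dd Y-(Y-y)\,\dd x$, so that $\dd\omega=\dd X\wedge\dd Y-\dd x\wedge\dd y$. Near $K$, the form $\dd Z$ is bounded and $|\omega|\le Cd$. Cutting off at distance $\delta$ from $K$ therefore produces an error bounded by the area of $\{d<2\delta\}$, which tends to $0$. Since $K$ has zero area, Stokes' theorem gives
\[
\int_{\Omega\cap\{|z|<R\}}E^*(\dd X\wedge\dd Y)=\pi R^2+\oint_{|z|=R}\omega=\oint_{|z|=R}X\,\dd Y.
\]
This tends to $0$ as $R\to\infty$, because $E$ is smooth at $\infty$.
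\end{proof}

Let $\theta=\arg\psi$. The form $\log(1+q)\,\dd\theta$ is smooth across the zeros of $\psi$. By \eqref{eq:dpsi}, we have $\dd q\wedge\dd\theta=2\big(\tau^2-\frac14(1-q)^2\big)\dd A$. Hence, without the cutoff, the integrand of Lemma \ref{lm:flux} is
\begin{equation}\label{eq:pointwise}
\Big(2\,\frac{1-q}{1+q}(1-\tau^2)-2\tau^2\Big)\dd A=(1-q)\,\dd A-2\,\dd\big(\log(1+q)\,\dd\theta\big).
\end{equation}
Here $(1-q)\,\dd A$ is the integrand in \eqref{eq:Seps}. This is a pointwise form of the relation between volume and Liouville action found in \cite{K,TT03,KS}.

\subsection{The first-order term}
We introduce two nonnegative functions that vanish to second order at $q=1$:
\[
F(q)=q-1-\log q,\qquad G(q)=q\log q-q+1.
\]

\begin{lemma}\label{lm:monotone}
Let $g$ be a Lipschitz function supported in $[t_0,\infty)$, with $|g|+|g'|=O(e^{-2t})$. Then
\begin{gather}
\int_\Omega g(\vp)\,\dd\vp\wedge\dd\theta=2\pi\chi(K)\int_\R g,\label{eq:turning}\\
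\int_\Omega(g-g')(\vp)\,(1-q)\,\dd A=\int_\Omega\big(g(\vp)F(q)-g'(\vp)G(q)\big)\dd A-4\pi\chi(K)\int_\R g.\label{eq:monotone}
\end{gather}
\end{lemma}

\begin{proof}
The set $\{\vp\ge t_0\}$ has finite Euclidean area, and \eqref{eq:dpsi} gives
\begin{equation}\label{eq:wedgebound}
|\dd\vp\wedge\dd\theta|\le\big(\tau+\tfrac12|1-q|\big)\,\dd A.
\end{equation}
By dominated convergence, we may therefore assume that $g$ has compact support.

For $t\ge t_0$, the region $\{\vp<t\}$ contains $\infty$ and is homotopy equivalent to $\Omega$, so its Euler characteristic is $2-\chi(K)$. Its outer normal $\bar\psi/|\psi|$ thus turns by $-2\pi\chi(K)$ along the boundary. Integrating in $t$ gives \eqref{eq:turning}.

Next, we have $\rho\psi\,\dd z=\dd\vp+i*\dd\vp$, and \eqref{eq:dpsi} yields $\dd\log\psi\wedge\rho\psi\,\dd z=i(1-q)\,\dd A$. The imaginary part of this equation reads
\[
2(1-q)\,\dd A=\dd\log q\wedge*\dd\vp-2\,\dd\vp\wedge\dd\theta .
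\]
We multiply by $g(\vp)$ and integrate by parts, using $\dd*\dd\vp=\dd A$ and $\dd\vp\wedge*\dd\vp=q\,\dd A$. This gives
\[
\int_\Omega\Big(g(\vp)\big(2(1-q)+\log q\big)+g'(\vp)\,q\log q\Big)\dd A=-4\pi\chi(K)\int_\R g .
\]
Since $2(1-q)+\log q=1-q-F$ and $q\log q=G-(1-q)$, this is \eqref{eq:monotone}.
\end{proof}

\section{Expansion of the cutoff volume}\label{sec:cutoff}

Fix a smooth nondecreasing function $b$ with $b=0$ on $(-\infty,t_0]$ and $b=1$ on $[t_0+1,\infty)$. We write $\int^*$ for an integral renormalized at $\infty$ as in \eqref{eq:Seps}, and set
\[
\Cr(K)=\int^*_\Omega\big(1-b(\vp)\big)(1-q)\,\dd A-\int_\Omega b'(\vp)\,q\log q\,\dd A+4\pi\chi(K)\int_\R t\,b'(t)\,\dd t .
\]
This quantity involves the metric only on a compact subset of $\Omega$.

\begin{proposition}\label{pr:master}
There are constants $c_1,c_2$ and functions $\Phi_1,\Phi_2$ of $(\eps\rho,\psi,T/\rho^2)$, all depending only on $\eta$, such that every tame set satisfies, as $\eps\to0$,
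\begin{align*}
\Sr_\eps(K)&=\Cr(K)+\int_\Omega b(\vp)\,\Phi_1\,\dd A-4\pi\chi(K)\big(\log(1/\eps)+c_1\big)+o(1),\\
4\VRe(K)&=\Cr(K)+\int_\Omega b(\vp)\,\Phi_2\,\dd A-4\pi\chi(K)\big(\log(1/\eps)+c_2\big)+o(1).
\end{align*}
The $\Phi_i$ are invariant under rotations of the plane and continuous away from $\eps\rho=1$. On $\{\vp\ge t_0\}$,
\begin{equation}\label{eq:Phi}
|\Phi_i|\le C\,Q\,\min\{1,(\eps\rho)^{-2}\},\qquad |\Phi_i-F(q)|\le C\,Q\,\min\{1,\eps\rho\},
\end{equation}
where $C$ depends only on $\eta$ and on bounds for $q$, $1/q$ and $\tau$ on that set.
\end{proposition}

\begin{proof}
Let $\ell$ be either $\mathbf 1_{(-\infty,0)}$ or the function $t\mapsto2W(e^{-t})$. Put $h(t)=e^t\int_t^\infty e^{-s}\ell(s)\,\dd s$, so that $h-h'=\ell$. The functions $1-h$ and $h'$ are $O(e^t)$ at $-\infty$, while $h$ and $h'$ are $O(e^{-2t})$ at $+\infty$. Write $\ell_\eps=\ell(\cdot+\log\eps)$ and $h_\eps=h(\cdot+\log\eps)$. We apply \eqref{eq:monotone} to $g=bh_\eps$, for which $g-g'=b\ell_\eps-b'h_\eps$. Since $1-q-G=-q\log q$, and $h_\eps\to1$ on the support of $b'$, we obtain
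\begin{equation}\label{eq:linear}
\int^*_\Omega\ell_\eps(\vp)(1-q)\,\dd A=\Cr(K)+\int_\Omega b\,(h_\eps F-h_\eps'G)\,\dd A-4\pi\chi(K)\big(\log(1/\eps)+c_h\big)+o(1),
\end{equation}
where $c_h=\int_\R(h-\mathbf 1_{(-\infty,0)})$. The function $h_\eps F-h'_\eps G$ satisfies \eqref{eq:Phi}. For the first choice of $\ell$, this is the expansion of $\Sr_\eps$.

Now take the second choice, so that $\ell_\eps(\vp)=2W(1/(\eps\rho))$. The integrand of Lemma \ref{lm:flux} is $\ell_\eps(\vp)$ times \eqref{eq:pointwise}, plus $R_1\dd A$, where
\[
R_1=\big(4W(\xi/\eps)-2\ell_\eps(\vp)\big)\frac{1-q}{1+q}(1-\tau^2)-2\big(\eta(\xi/\eps)-\ell_\eps(\vp)\big)\tau^2 .
\]
At infinity, $\psi=-(2\bar z/\lambda)(1+O(1/|z|))$, with the corresponding estimate for the derivative. Stokes' theorem and \eqref{eq:turning} give, for small $\eps$ and as $R\to\infty$,
\[
-2\int_{\{|z|<R\}}\ell_\eps(\vp)\,\dd\big(\log(1+q)\,\dd\theta\big)=8\pi\log\frac{2R}\lambda-4\pi\chi(K)\log2+\int_\Omega R_2\,\dd A+o(1),
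\]
where $R_2\,\dd A=2\ell_\eps'(\vp)\log\frac{1+q}2\,\dd\vp\wedge\dd\theta$. There is no contribution from $K$, since $\ell_\eps(\vp)=O(d^2)$. Therefore
\[
4\VRe(K)=\int^*_\Omega\ell_\eps(\vp)(1-q)\,\dd A-4\pi\chi(K)\log2+\int_\Omega(R_1+R_2)\,\dd A .
\]
Both $R_1$ and $R_2$ vanish where $\xi\ge2\eps$ and $\eps\rho\le\frac12$. For small $\eps$, they are thus supported where $b=1$. There $|\log(\xi\rho)|\le C|1-q|$, and with \eqref{eq:wedgebound} we get
\[
|R_1|+|R_2|\le C\,Q\,(\eps\rho)^{-2}\,\mathbf 1_{\{\eps\rho\ge1/C\}}.
\]
We conclude from \eqref{eq:linear}, with $\Phi_2=h_\eps F-h'_\eps G+R_1+R_2$ and $c_2=c_h+\log2$.
\end{proof}

\section{Continuity of $\VR$}\label{sec:continuity}

\begin{proof}[Proof of Theorem \ref{th:main}, except for the necessity in (1)]
Let $K_n\to K$ be WP multicurves. By M\"obius invariance, we may assume that they lie in $\C$. They are tame with a common $t_0$, and their Euler characteristic is $0$.

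We claim that there is $\eps_0>0$, independent of $n$, such that $w_{K_n}$ takes only the values $0$ and $1$ on $\{\xi<\eps_0\}$. The same then holds for $K$. Suppose that the claim fails along points $p_k$ whose heights tend to $0$. They lie in the sets \eqref{eq:support}. After a similarity taking $p_k$ to $(0,1)$, a subsequence of the multicurves converges to a line, by Lemma \ref{lm:UI}. Let $\Gamma$ be the component that does so. By Lemma \ref{lm:flat}, the part of $U_{p_k}$ on each side of $\Gamma$ is a disk or is empty. By Lemma \ref{lm:lavrentiev} and $\rho\ge\rho_{\Chat\setminus\Gamma}$, one of the two parts is empty. So $w(p_k)\in\{0,1\}$, a contradiction.

By Lemma \ref{lm:UI}, we can apply dominated convergence in Proposition \ref{pr:master}. This gives
\begin{equation}\label{eq:abs}
\lim_{\eps\to0}4\VRe(K)=\lim_{\eps\to0}\Sr_\eps(K)=\Cr(K)+\int_\Omega b(\vp)\,(q-1-\log q)\,\dd A<\infty .
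\end{equation}
Also, $\int H\,\dd a=\int\tau^2\dd A$ is finite. Since $w_K\ge0$ at small heights, monotone convergence shows that $w_K\in L^1$ and that the limit in \eqref{eq:abs} is $4\VR(K)$. This proves (3) and the sufficiency in (1).

By (H2), we have $\Cr(K_n)\to\Cr(K)$. By (H2) and Lemma \ref{lm:UI}, the integrals of $b(\vp)F(q)$ and of $\tau^2$ converge as well. Hence $\VR(K_n)\to\VR(K)$ and $V(K_n)\to V(K)$.

Finally, $w_{K_n}\to w_K$ uniformly on compact sets that avoid $\Sigma$. By \eqref{eq:stokes} and (H2), the total variations of the $w_{K_n}$ are locally bounded. Compactness in $BV$ then gives convergence in $L^1_{\rm loc}$. The $w_{K_n}$ are nonnegative outside a fixed compact set and their integrals converge, so they converge in $L^1(\Hd^3)$.
\end{proof}

We now compute the effect of a conformal map on $\Sr_\eps$.

\begin{lemma}\label{lm:transform}
Let $K\subset\C$ be a finite union of disjoint Jordan curves, and let $K_c$ and $f$ be as in the introduction. Assume that, along the normals to $K_c$ on either side, $u=\log|f'|$ has limits almost everywhere and an integrable maximal function $u^*$. Then
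\[
\Sr_\eps(K)-\Sr_\eps(K_c)=\int_{\{\rho\circ f<1/\eps\}}|\Nc(f)|^2\,\dd^2z+4\pi\sum_c\big(m^{\rm in}_c-m^{\rm out}_c\big)+o(1).
\]
\end{lemma}

\begin{proof}
We mark the quantities attached to $K_c$ by an index $c$, and put $\Lambda=\log(1/\eps)$. Since $\vp\circ f=\vp_c-u$, the form $(1-q)\,\dd A$ pulls back to
\[
(1-q_c)\,\dd A_c+\big(|\nabla u|^2+2\nabla(\vp_c-u)\cdot\nabla u\big)\,\dd^2z .
\]
We integrate over $\{\vp_c-u<\Lambda\}$. The last term contributes $0$, because $u$ is harmonic, including at $\infty$, and $\min(\vp_c-u-\Lambda,0)$ vanishes near $K_c$. The corrections at infinity agree, because $\lambda=|f'(\infty)|\lambda_c$. As $|\nabla u|=|\Nc(f)|$, it remains to find the limit of
\begin{equation}\label{eq:shift}
\int\big(\mathbf 1_{\{\vp_c<\Lambda+u\}}-\mathbf 1_{\{\vp_c<\Lambda\}}\big)(1-q_c)\,\dd A_c .
\end{equation}
By Schwarz reflection, $1/\rho_c$ is smooth up to each circle from either side. It satisfies $\rho_c^{-1}\Delta\rho_c^{-1}=q_c-1$ and $q_c=|\nabla\rho_c^{-1}|^2$. It follows that $1/\rho_c=d-\frac k2d^2+O(d^3)$, where $k$ is the curvature of the circle, counted positively on the inside. With $t=-\log d$ and arclength $s$, we get
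\[
\vp_c=t+O(e^{-t}),\qquad (1-q_c)\,\dd A_c=\big(2k+O(e^{-t})\big)\,\dd t\,\dd s .
\]
The integral in $t$ in \eqref{eq:shift} is thus bounded by $C(1+u^*)$ and tends to $2ku$ almost everywhere. So \eqref{eq:shift} tends to the sum of the integrals $2\oint ku\,\dd s$ over both sides of all circles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Luo}]
On either side of a circle of $K_c$, the map $f$ is a uniformizing map of a WP curve composed with a map that extends across the circle by reflection. Hence $\nabla u\in L^2$. Integrating $|\nabla u|$ along the normals gives the hypothesis of Lemma \ref{lm:transform}. We let $\eps\to0$ and apply Theorem \ref{th:main}(3) to $K$ and $K_c$.
\end{proof}

\section{Closed sets that enclose a finite volume}\label{sec:converse}

\begin{lemma}\label{lm:rigid}
Let $K$ be a closed set with at least three points. If $w_K=0$ almost everywhere, then $K$ is a circle.
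\end{lemma}

\begin{proof}
We have $\Omega\ne\emptyset$, since otherwise $w_K=1$. The function $\log\tau$ is strictly superharmonic where $\tau\neq0$. So $\{\tau=1\}$ is a real-analytic set of measure zero, and its image under $E$ has zero area.

Let $O\subset\{\tau\ne1\}$ be a small open set on which $E$ is an embedding. If a point of $E(O)$ were outside the closed set $E(\Omega\setminus O)$, then a form supported near this point would contradict \eqref{eq:stokes}. Hence $E(z')\in E(O)$ for a set of $z'\in\Omega\setminus O$ of positive measure. By analyticity, there are $z\in O$ and $z'\neq z$ near which $E$ parametrizes the same piece of surface. The two unit normals point to $z$ and to $z'$, so they are opposite. The mean curvatures are then opposite, while the products of the principal curvatures are equal. On each sheet, the mean curvature $\tau^2/(1-\tau^2)$ is minus this product. Therefore $\tau(z)=0$.

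As $O$ is arbitrary, $\tau\equiv0$. Each component of $\Omega$ is thus a round disk, and $E$ embeds it as the plane spanning its boundary. By the previous paragraph, this plane is also the image of another component, which must be the complementary disk.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{th:main}(1)]
Assume that $w_K\in L^1$. Then $\Omega\neq\emptyset$, and we may assume that $K\subset\C$.

\emph{Step 1: $K$ has no isolated point.} Suppose that $0$ is isolated. Near $0$, the metric is $|\dd\zeta|/(|\zeta|\log(1/|\zeta|))$ in some conformal coordinate. So $|z|\rho\to0$ and $|z|\,\partial_{|z|}\vp\to-1$. Fix a small $\delta$, and let $p=(Z,\xi)$ with $|Z|<\xi$ and $\xi$ much smaller than $\delta$. Then $U_p$ contains $\{\xi/10\le|z|\le10\xi\}$ and is contained in $\{0<|z|<\delta\}$. The quantity $|z|\,\partial_{|z|}\log\nu_p$ is at least $-0.1$ for $|z|\le\xi/10$, and at most $-1.4$ for $|z|\ge10\xi$. Hence $\nu_p/\rho$ is radially increasing in the first range and radially decreasing in the second. So $U_p$ is an annulus, and $w_K=1$ on a cone of infinite volume. This is a contradiction.

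\emph{Step 2: $K$ is a finite union of disjoint Jordan curves.} Let $x_n\in K$ and $s_n\to0$, and let $K'$ be a Hausdorff limit of $K_n=(K-x_n)/s_n$. It contains $0$ and $\infty$. The integral of $|w_{K_n}|$ over a fixed ball is the integral of $|w_K|$ over a ball that leaves every compact set, so it tends to $0$. If $K'$ has at least three points, then $w_{K'}=0$ almost everywhere by Fatou's lemma, and $K'$ is a line by Lemma \ref{lm:rigid}.

Suppose that $K'=\{0,\infty\}$. Let $s_n'$ be the largest distance from $x_n$ to a point of $K\cap\overline B(x_n,s_n)$. Then $s'_n>0$ by Step 1, and $s_n'/s_n\to0$. A limit of $(K-x_n)/s_n'$ contains $0$, $\infty$ and a point of the unit circle, but misses $\{1<|z|<\infty\}$. This contradicts the previous paragraph.

So every such limit is a line. In other words, $K$ is approximated by lines at all points and all small scales, with a relative error that tends to $0$ uniformly. By Reifenberg's topological disk theorem \cite{R}, $K$ is a compact topological $1$-manifold.

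\emph{Step 3: each component $\Gamma$ is WP.} In this step, $\rho$, $\tau$ and $E_t$ refer to the set $\Gamma$, and $D$ is its bounded side. By Step 2 and (H2), $\tau\to0$ at $\Gamma$. So $\Gamma$ is a quasicircle \cite[Theorem 11.1]{P}. Let $\mathcal G$ be the set of points of $\Hd^3$ that lie in no horoball of $\Gamma$. The horoballs of $K$ are smaller, so $w_K=1$ almost everywhere on $\mathcal G$. Hence $\vol(\mathcal G)<\infty$.

Let $D_\delta=D\cap\{\dist(\cdot,\Gamma)<\delta\}$. We rescale by the distance to $\Gamma$ and apply Lemma \ref{lm:flat}. If $\delta$ is small, $z\in D_\delta$, $0\le t\le1$ and $p=E_{-t}(z)$, then $z$ is the only critical point of $\nu_p/\rho$ in $D$ with value at least $1/3$. It is therefore the global maximum on $D$. Thus $(z,t)\mapsto E_{-t}(z)$ is injective on $D_\delta\times(0,1]$, and its image misses the horoballs of $D$. For small $\delta$, its Jacobian with respect to $\dd A\,\dd t$ is at least $1/2$, since it equals $\cosh^2t$ for a half-plane.

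The point $E_{-t}(z)$ is at distance $t$ from the horoball at $z$. If $t<\tau(z)^2/7$, then by Lemma \ref{lm:lavrentiev} it also misses the horoballs of the other side. Since $\tau\le1$ on $D_\delta$ for small $\delta$, we conclude that
\[
\frac1{14}\int_{D_\delta}\tau^2\,\dd A\le\vol(\mathcal G)<\infty .
\]
Hence $\Gamma$ is a WP curve.
\end{proof}

\section{Graphs and corners}\label{sec:corners}

\subsection{Wedges and edges}
On the wedge $\{0<\arg z<\pi\alpha\}$, with $t=\alpha^{-1}\arg z$, we have
\[
1/\rho=\alpha|z|\sin t,\qquad q=\cos^2t+\alpha^2\sin^2t,\qquad \tau=\tfrac12|1-q|,\qquad \dd A=\frac{\dd t\,\dd\log|z|}{\alpha\sin^2t}.
\]
Differentiating in $\alpha$ shows that $\int_0^\pi\log q\,\sin^{-2}t\,\dd t=2\pi(\alpha-1)$. Hence
\begin{equation}\label{eq:wedge}
\int_{\{1<|z|<\mu\}}F(q)\,\dd A=\pi\,\frac{(\alpha-1)^2}{\alpha}\,\log\mu .
\end{equation}

Let $K$ be a WP graph, and let $r(z)$ be the distance from $z$ to the set of vertices. There is $c>0$ such that, if $d(z)\le c\,r(z)$, then $K$ coincides in $B(z,4c\,r(z))$ with the WP curve that contains the nearest edge. This follows from the condition on the tangent rays and the quasicircle property. If we rescale by $d(z_n)\to0$, the limit of $K$ is therefore a line when $d/r\to0$, by Lemma \ref{lm:UI}, and a finite union of rays otherwise. By (H2), $K$ is tame.

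\begin{lemma}\label{lm:edge}
\begin{enumerate}
\item If $K$ is a WP graph, then $Q\le Q_*+C(d/r)^{3/2}$ on $\{\vp\ge t_0\}$, where $Q_*\geq 0$ and $\int Q_*\,\dd A<\infty$.
\item If $K\cap B(x,s)$ is a single $C^2$ arc through $x$ with curvature at most $1/(4s)$, and $\rho\ge1/(Md)$ on this disk, then $Q\le C_M(d/s)^{3/2}$ on $B(x,s/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H3) and (H4), we may assume that $d/r$, respectively $d/s$, is small.

(1) Let $\Gamma$ be the WP curve that contains the nearest edge. By the blow-up above, the metrics of both $K$ and $\Gamma$ are at least $3/(4d)$ on $B=B(z,c'r)$, for a small constant $c'$. By (H5), both agree with $\rho_{B\setminus K}$ on $B(z,d/2)$ up to a factor $1+O((d/r)^{3/4})$. By (H3), $Q\le CQ_\Gamma+C(d/r)^{3/2}$. Lemma \ref{lm:UI} shows that $Q_\Gamma$ is integrable near $\Gamma$.

(2) Let $B$ be a disk about $z$ of radius comparable to $s$. At the nearest point of the arc there are tangent disks in $B\setminus K$ on both sides, with radii comparable to $s$. The component of $B\setminus K$ containing $z$ contains one of them and misses the other. So, on $B(z,d/2)$, the metric $\rho_{B\setminus K}$ is that of the tangent half-plane up to a factor $1+O(d/s)$. Now (H5) with $\beta=1/M$ shows that $\rho\ge3/(4d)$ wherever $d/s$ is small. We apply (H5) again, on a smaller disk and with $\beta=3/4$, and then use (H3).
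\end{proof}

The next lemma gives a rate of convergence to \eqref{eq:wedge}.

\begin{lemma}\label{lm:rate}
Fix $M\ge1$ and distinct rays $\arg z=\vartheta_j$, with sectors of openings $\pi\alpha_j$. There are $C,\beta>0$ such that the following holds for small $\delta$. Suppose that $\rho\ge1/(Md)$ on $\mathcal A=\{\delta<|z|<1/\delta\}$, and that $K\cap\mathcal A$ is the union of arcs $\arg z=\vartheta_j+g_j(|z|)$. Suppose also that $|g_j|\le\delta$, and that $|g_j'|+|g_j''|\le M$ on $[1/4,4]$. Then, for $1\le\mu\le2$,
\[
\Big|\int_{\{1<|z|<\mu\}}F(q)\,\dd A-\pi\sum_j\frac{(\alpha_j-1)^2}{\alpha_j}\,\log\mu\Big|\le C\delta^\beta .
\]
\end{lemma}

\begin{proof}
Let $U$ be a component of $\mathcal A\setminus K$. Consider the points of $U$ with $1/2<|z|<3$ and $d\ge\delta^{1/2}$. Their $\rho$-distance to $\partial\mathcal A$ is at least $c\log(1/\delta)$. In the coordinate $\log z$, the set $U$ lies between two model domains. One is the strip of the wedge widened by $\delta$ on each side. The other is this strip narrowed by $\delta$ on each side and truncated at $|\log|z||=\log(1/\delta)$. By (H1) and the formula for the metric of a strip, $\rho$, $\rho_U$ and the metric of the wedge agree at these points up to a factor $1+O(\delta^{4\beta})$, for some $0<\beta\le1/8$.

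By (H3), the values of $q$ then agree up to $O(\delta^{4\beta})$ on $\{1<|z|<\mu,\ d\ge\delta^{2\beta}\}$. This set has hyperbolic area $O(\delta^{-2\beta})$, so the two integrals over it differ by $O(\delta^{2\beta})$. By Lemma \ref{lm:edge}(2), the remaining set contributes $O(\delta^\beta)$ to each integral.
\end{proof}

\subsection{Proof of Theorem \ref{th:graph}}
Since the edges are chord-arc, the set $\{r<2s,\ d<\delta\}$ has area at most $Cs\delta$. Summing over dyadic values of $d$, we get
\begin{equation}\label{eq:tail}
\int_{\{s<r<2s,\ d<\delta\}}(d/r)^{3/2}\,\dd A\le C(\delta/s)^{1/2}.
\end{equation}
By \eqref{eq:Phi}, we have $|\Phi_i-\mathbf 1_{\{r>\eps\}}F(q)|\le CQ\,\omega_\eps$, where $\omega_\eps=\min\{1,\eps/d\}$ if $r>\eps$ and $\omega_\eps=(d/\eps)^2$ if $r\le\eps$. We bound $Q$ by Lemma \ref{lm:edge}(1). The term $Q_*$ contributes $o(1)$, by dominated convergence. By \eqref{eq:tail}, the other term contributes at most
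\[
C\min\{(\eps/s)^{1/2},(s/\eps)^2\}
\]
on $\{s<r<2s\}$, and at most $C_M\delta^{1/2}$ on $\{\eps/M<r<M\eps,\ d<\delta\eps\}$. Up to an arbitrarily small error, it thus suffices to integrate over $\{\eps/M<r<M\eps,\ d\ge\delta\eps\}$. After rescaling by $\eps$, the metric converges there to the metrics of the wedges, by (H2). Hence
\begin{equation}\label{eq:vertex}
\int_\Omega b\,\Phi_i\,\dd A=\int_{\{r>\eps\}}b\,F(q)\,\dd A+\sum_{\rm sectors}\kappa_i(\alpha)+o(1).
\end{equation}
Here $\kappa_i(\alpha)$ is the integral of $(\Phi_i-\mathbf 1_{\{|z|>1\}}F(q))\,\dd A$ over the wedge of opening $\pi\alpha$, with $\eps=1$. It converges by the same bounds, and $\kappa_i(1)=0$.

The graph has $\frac12\sum\alpha$ vertices and half as many edges as sectors, so $2\chi(K)=\sum(\alpha-1)$. The first formula of the theorem now follows from Proposition \ref{pr:master}, with
\[
\kappa(\alpha)=\kappa_2(\alpha)-\kappa_1(\alpha)-2\pi(c_2-c_1)(\alpha-1).
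\]
By (H2), Lemma \ref{lm:edge}(1), \eqref{eq:tail} and \eqref{eq:wedge}, the integral of $F(q)\,\dd A$ over $\{s<r<2s\}$ tends to $\pi\log2\sum(\alpha-1)^2/\alpha$ as $s\to0$. Since
\[
\pi\sum\frac{(\alpha-1)^2}\alpha-4\pi\chi(K)=\pi\sum\Big(\frac1\alpha-\alpha\Big)=\Theta,
\]
the second formula follows.

If the edges are $C^2$, then Lemma \ref{lm:rate} applies at scale $s$ around each vertex, with $\delta=Cs^{1/2}$. The errors are summable over dyadic scales, so $\Sfin(K)$ exists. When $\chi(K)=0$, it is given by
\begin{equation}\label{eq:Sfin}
\Sfin(K)=\Cr(K)+\lim_{s\to0}\Big(\int_{\{r>s\}}b\,F(q)\,\dd A-\Theta\log\frac1s\Big)+\sum_{\rm sectors}\kappa_1(\alpha).
\end{equation}
This proves Theorem \ref{th:graph}.\qed

\subsection{Proof of Theorem \ref{th:equipot}}
Fix a corner $v$ and write $\alpha=\alpha_v$, $\eps_v=|f(a\zeta_v)-v|$ and $\Theta_v=2\pi(1-\alpha)^2/(\alpha(2-\alpha))$. The number $\Theta_v$ is the sum of the coefficients in \eqref{eq:wedge} for $\alpha$ and $2-\alpha$, and $\Theta=\sum_v\Theta_v$. By Lehman's theorem \cite{Le}, there are $c_v\ne0$ and $\beta>0$ such that
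\[
f(\zeta)=v+c_v(1-\zeta/\zeta_v)^\alpha\big(1+O(|\zeta-\zeta_v|^\beta)\big),
\]
and this expansion can be differentiated twice. Away from the corners, $f$ extends conformally across $\partial\D$. As $a\to1$, we can therefore describe $\Gamma_a$ in three regions.
\begin{enumerate}[label=(\roman*)]
\item Away from the corners, $\Gamma_a\to\Gamma$ in $C^2$.
\item Up to a rotation, $(\Gamma_a-v)/\eps_v$ converges locally in $C^2$ to $\Gamma^\alpha=\{(1+ix)^\alpha:x\in\R\}$.
\item Where $\eps_v\ll|z-v|\ll1$, the curve $\Gamma_a$ consists of two arcs of curvature $O(1/|z-v|)$, which are graphs in polar coordinates with $|z-v|\,|g_j'|$ bounded. Their angular distance to the tangent rays of $\Gamma$ is $O(|z-v|^{\beta/\alpha}+(\eps_v/|z-v|)^{1/\alpha})$.
\end{enumerate}
By (iii), Lemma \ref{lm:rate} applies at each such scale $s$, with $\delta$ a fixed positive power of $s+\eps_v/s$. In the same way, it applies to $\Gamma^\alpha$ at large scales. So the limit
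\[
\kappa_3(\alpha)=\lim_{M\to\infty}\Big(\int_{\{|z|<M\}}F(q)\,\dd A-\Theta_v\log M\Big),
\]
computed for the set $\Gamma^\alpha\cup\{\infty\}$, exists once we know that $q>0$ for this set.

The tangent to $\Gamma^\alpha$ makes an angle less than $|\alpha-1|\pi/2<\pi/2$ with the vertical. Each side of $\Gamma^\alpha$ is thus mapped into itself by a semigroup of horizontal translations, and $\vp_x$ has a constant sign on it by the Schwarz lemma. Since $\Delta\vp_x=2\rho^2\vp_x$ and $\vp_x\not\equiv0$, the strong maximum principle gives $q>0$.

By (i)--(iii), any blow-up of the curves $\Gamma_a$ with $a\to1$ is a line, a pair of rays, or a copy of some $\Gamma^{\alpha_v}$. By (H2), these curves and $\Gamma$ are therefore tame with a common $t_0$ and a common lower bound for $q$. Corollary \ref{cor:Luo} and \eqref{eq:abs} give
\[
\Sr(\Gamma_a)=\Cr(\Gamma_a)+\int b\,F(q)\,\dd A,
\]
and $\Cr(\Gamma_a)\to\Cr(\Gamma)$ by (H2).

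Fix $s$ small and $M$ large, and let $r$ be the distance to the corners of $\Gamma$. On $\{r>s\}$, the last integral converges to the corresponding integral for $\Gamma$. On $\{|z-v|<M\eps_v\}$, it converges to the integral over $\{|z|<M\}$ for $\Gamma^{\alpha_v}$. In both cases, (H2) gives convergence away from the curve, and Lemma \ref{lm:edge}(2) bounds the contribution of a thin neighborhood of the curve uniformly in $a$. On $\{M\eps_v<|z-v|<s\}$, summing Lemma \ref{lm:rate} over dyadic scales shows that the integral equals
\[
\Theta_v\log\frac{s}{M\eps_v}+O\big(s^{\beta'}+M^{-\beta'}\big)
\]
for some $\beta'>0$, uniformly in $a$. We let $a\to1$, and then $s\to0$ and $M\to\infty$. By \eqref{eq:Sfin}, this proves the theorem with $\tilde\kappa(\alpha)=\kappa_3(\alpha)-\kappa_1(\alpha)-\kappa_1(2-\alpha)$.\qed

\end{document}
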